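\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ba}{\mathbf{a}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Uniformly-rotating vortex patches shaped like a horseshoe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct simply-connected uniformly-rotating vortex patches, with analytic boundary, that wind almost once around their center of rotation without containing it. They have area $\pi$, their angular velocity $\Omega$ can be arbitrarily small, and they lie within distance $O(\Omega^{1/2})$ of the circle of radius $\frac12\Omega^{-1/2}$. Thus a slowly rotating simply-connected patch need not be star-shaped and need not resemble a thin Kirchhoff ellipse. These patches also attain, asymptotically, the optimal constant in Park's lower bound for the outmost point.
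\end{abstract}

\section{Introduction}

We study the incompressible Euler equation in the plane,
\begin{equation}\label{Euler}
\partial_t\omega+\vec u\cdot\nabla\omega=0,\qquad \vec u=\nabla^\perp(\omega*\mathcal N),\qquad \mathcal N(\zeta)=\frac1{2\pi}\log|\zeta| .
\end{equation}
If $D$ is a Jordan domain, the vorticity $1_D$ rotates rigidly about the origin with angular velocity $\Omega$ exactly when
\begin{equation}\label{rotating}
1_D*\mathcal N-\frac\Omega2|\zeta|^2\quad\text{is constant on }\partial D .
\end{equation}
We then call $(D,\Omega)$ a solution to \eqref{rotating}. The equation is invariant under dilations of $D$, and a non-radial solution has $0<\Omega<\frac12$ \cite{GPSY}.

The classical non-radial solutions are Kirchhoff's ellipses. Branches of $m$-fold symmetric patches leave the disk \cite{DZ,Burbea} and can be continued globally \cite{HMW}, and further branches leave the ellipses \cite{CCG,HM}. Non-convex patches were obtained with computer assistance in \cite{CG}. Recently Huang--Tong--Zheng \cite{HTZ} constructed $m$-fold patches with $90^\circ$ corners for $m\ge12$; see \cite{Overman,WZZ} for the structure of such corners. Patches with many holes are also known \cite{XZ}. However, every simply-connected solution whose shape has been rigorously described is, to our knowledge, a polar graph about its center of rotation.

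Park \cite{Park} asked what a simply-connected solution can look like when $\Omega$ is small. He proved that there are $\Omega_0,\kappa_0>0$ such that every non-radial solution with $C^2$ boundary, $|D|=\pi$ and $0<\Omega<\Omega_0$ satisfies
\begin{equation}\label{park}
\sup_{\zeta\in\partial D}|\zeta|>\kappa_0\,\Omega^{-1/2}.
\end{equation}
The model case is the ellipse. It collapses onto a segment through the origin, and $\Omega^{1/2}\sup|\zeta|\to1$. The solutions constructed near ellipses have the same appearance. This leaves open whether all slowly rotating simply-connected patches are of this kind, and even whether a simply-connected patch must contain its center of rotation.

\subsection{Main results}

Both questions have a negative answer.

\begin{theorem}\label{main}
There exist $N_0$ and $C$ such that for every prime $N\ge N_0$ and every $\delta>0$ there is a solution $(D,\Omega)$ to \eqref{rotating} with the following properties.
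\begin{itemize}
\item[(i)] $D$ is bounded by an analytic Jordan curve, $|D|=\pi$, and $C^{-1}\le N\Omega\le C$.
\item[(ii)] Every $\zeta\in D$ satisfies $\big|\,|\zeta|-\frac12\Omega^{-1/2}\big|\le C\,\Omega^{1/2}$.
\item[(iii)] $D$ misses the positive real axis and meets every ray $\arg\zeta=\theta$ with $\delta\le|\theta|\le\pi$.
\end{itemize}
\end{theorem}

The patch consists of $N$ nearly identical vortices placed on a circle. Neighbors are joined by thin necks, except for one pair, which is separated by a gap. It is not star-shaped about any point, and its distance from the center of rotation tends to infinity with $N$. These examples determine the best constant in \eqref{park}.

\begin{corollary}\label{constant}
The infimum of $\Omega^{1/2}\sup_{\partial D}|\zeta|$ over all non-radial simply-connected solutions with $C^2$ boundary, $|D|=\pi$ and $0<\Omega<\Omega_1$ tends to $\frac12$ as $\Omega_1\to0$.
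\end{corollary}

\begin{rem}
The upper bound in the corollary is Theorem~\ref{main}; the lower bound is a short consequence of \cite{GPSY,Park}. The theorem does not give a patch for every small $\Omega$, and it says nothing about stability. The constants are not explicit. The primality of $N$ is used only to guarantee that there is exactly one gap.
\end{rem}

\paragraph{Idea of the proof}
We first construct a ring of $N$ vortices in which neighbors touch at right-angle crossings. The relative stream function vanishes at the crossings. If a perturbation makes it negative at a crossing, a neck appears there; if it becomes positive, a gap appears. We look for a perturbation whose value at the $j$-th crossing is proportional to $\cos(2\pi kj/N)-c$, with $c$ slightly below $1$. This is positive only for $j=0$.

At distance $r=e^{-t}$ from a crossing, solutions of the linearized equation oscillate like $t^{1/4}\cos(2\sqrt{2t}-\varphi)$. The phase $\varphi$ depends on the Fourier mode $k$. Cutting off the crossings at scale $e^{-T}$ therefore puts the mode $k$ in resonance for infinitely many $T$, and we use $T$ as the bifurcation parameter. The nonlinear terms have size about $1/T$, while the linear estimate loses only $\sqrt T$. This is why we can reach perturbations large enough to change the topology.

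Most of the work goes into two linear facts: every mode does oscillate at the crossings, and some mode has a phase shared by no other. For large $N$ the ring is close to a straight row of touching vortices. The row is not explicit, and we obtain both facts from nodal domain arguments and Green's formula.

Several ingredients have precedents. Touching rows and rings were found numerically in \cite{SS,PW,Dritschel}. Our construction of the row follows the idea of Andersson--Weiss \cite{AW} of forcing a cross by symmetry; \cite{HTZ} uses a related fixed point argument. The logarithmic strain at a cross appears in \cite{Overman,ASW}. Comparing nodal domains with derivatives of the solution is in the spirit of \cite{CC}, and testing a second eigenfunction against the generator of dilations is an idea of Lin \cite{Lin}. Infinitely many resonances near a singular wave are familiar from Stokes waves \cite{BDT}.

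\paragraph{Notations.}
We work in the variable $z=(x,y)$, where $\zeta=e^{(y+ix)/N}$, and put $\ep=2/N$. The points $P_j=(2\pi j,0)$ are called crossings. We write $r$ for the distance to the nearest one, and near it we use the polar angle $\theta$ and $t=\log(1/r)$. We set $P=P_0$, $O=(\pi,0)$ and $\cQ=(0,\pi)\times(0,\infty)$. A nodal domain \emph{touches} a side of $\cQ$ if its closure contains a point of that side where the function is nonzero. We write $X\lesssim Y$ for $X\le CY$.

\section{Chains of touching vortices}

Let $G=\frac1{2\pi}\log|1-e^{y+ix}|$. Given $\ep\ge0$ and a set $D$ that is $2\pi$-periodic and even in $x$ and bounded in $y$, define
\begin{equation}\label{Psi}
\psi=G*(e^{\ep y}1_D),\qquad \beta=\psi_y(0),\qquad \Psi=\psi-\psi(0)-\beta\,\frac{e^{\ep y}-1}{\ep}.
\end{equation}
The convolution is over one period, and the fraction means $y$ when $\ep=0$. Then
\[
\Delta\Psi=e^{\ep y}(1_D-\ep\beta),\qquad \Psi(0)=0,\qquad\nabla\Psi(0)=0 .
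\]
When $\ep=2/N$, the function $N^{-2}\Psi$ is the relative stream function in \eqref{rotating} for the image of $D$, up to a constant, with $\Omega=\beta/N$. Our aim in this section is to find $D$ with $\Psi=0$ on $\Gamma:=\partial D$.

\subsection{The straight row}

\begin{lemma}\label{row}
For $\ep=0$ there is an even, $2\pi$-periodic Lipschitz function $u$, increasing on $[0,\pi]$ with $u(0)=0$, such that $D=\{|y|<u(x)\}=\{\Psi<0\}$. The function $\Psi$ is even in $x$ and $y$, and $\Psi_x<0<\Psi_y$ in $\cQ$. Near $P$,
\begin{equation}\label{cross}
\nabla\Psi=S(r)(-x,y)+O(r),\qquad S=\frac t\pi+O(\log t),\qquad |u'|=1+O(1/t).
\end{equation}
\end{lemma}

\begin{proof}
Let $u:[0,\pi]\to[0,H_1]$ be nondecreasing. For $D=\{|y|<u\}$, formula \eqref{Psi} gives $\Psi=G_0*1_D-(G_0*1_D)(0)$ with $G_0=\frac1{4\pi}\log(2\cosh y-2\cos x)$. By the maximum principle, $\Psi_x\le0\le\Psi_y$ in $\cQ$. A vertical segment of $D$ of half-length $l$ contributes to $4\pi\Psi(x,H_1)$ at least
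\[
\int_{-l}^{l}\Big(H_1-s+2\log(1-e^{s-H_1})-|s|-\log4\Big)ds\ \ge\ l(H_1-C).
\]
Fix $H_1\ge2$ so that this is nonnegative.

For $\eta>0$, the function $\Psi^\eta=\Psi+\eta(y^2-1+\cos x)$ has exactly one zero $\tilde u(x)\in[0,H_1]$ on each vertical half-line, and $\tilde u$ is increasing. The map $u\mapsto\tilde u$ is continuous on a compact convex subset of $L^1$, so it has a fixed point $u_\eta$. For $x\in[1,2]$, the positivity of the Dirichlet Green function of the strip gives
\[
u_\eta'\,\Psi^\eta_y=-\Psi^\eta_x\ \ge\ c\int_1^2u_\eta'\qquad\text{at }(x,u_\eta(x)).
\]
Integrating in $x$ shows that $\sup\Psi_y^\eta\ge c$ on this curve. Hence the area of one period of $D$ stays bounded below as $\eta\to0$.

In the limit along a subsequence, $\Psi(x,u(x))=0$ and $\Psi_y>0$ for $y>0$. So $u$ is continuous and nonconstant, with $u(0)=0$. It follows that $\Psi_x<0$ in $\cQ$ and $D=\{\Psi<0\}$.

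Expanding the Newtonian kernel and using the symmetries gives the first formula in \eqref{cross}, with
\[
S(r)=\frac1{2\pi}\int_{D\cap\{r<|z|<1\}}\frac{x^2-y^2}{|z|^4}\,dz=\frac2\pi\int_{\Gamma\cap\cQ\cap\{|z|>r\}}\frac{x\,dy}{|z|^2}+O(1).
\]
The last integral is monotone in $r$. Suppose it is bounded, so that $|\nabla\Psi|\lesssim r$. Hopf's lemma gives $-\Psi_x\ge cx$ near $P$, and hence $\Psi_{yy}(0,y)\ge c$. On $\Gamma$ we obtain
\[
x^2\lesssim-\Psi(x,0)\lesssim ru,\qquad u^2\lesssim\Psi(0,u)\lesssim rx .
\]
Thus $x$ and $u$ are comparable and the integral diverges, a contradiction. Therefore $S\to\infty$. The equations $\Psi=0$ and $u'=-\Psi_x/\Psi_y$ on $\Gamma$ now give $u/x=1+O(1/S)$ and $u'=1+O(1/S)$. Inserting these in the integral proves \eqref{cross}.
\end{proof}

We fix $H=H_1+2$, and we define $g>0$ by $\Psi_y\to\pm g$ as $y\to\pm\infty$.

\subsection{The linearized operator}

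Suppose that $\Psi=0$ on $\Gamma$, that $\nabla\Psi\ne0$ on $\Gamma$ away from the crossings, and that \eqref{cross} holds. For now $\ep=0$; Proposition~\ref{ring} will provide such $\Psi$ for small $\ep>0$. The linearized operator is
\[
\cL=\Delta+V,\qquad V=\frac{e^{\ep y}}{|\nabla\Psi|}\,\mathcal H^1|_\Gamma .
\]
If $X=(X_1,X_2)$ satisfies the Cauchy--Riemann equations and $h=\operatorname{div}X+\ep X_2$, then
\begin{equation}\label{conformal}
\cL(X\cdot\nabla\Psi-h\Psi)=-2\nabla h\cdot\nabla\Psi .
\end{equation}
Indeed, $\cL(X\cdot\nabla\Psi)=h\Delta\Psi$ and $\cL(h\Psi)=h\Delta\Psi+2\nabla h\cdot\nabla\Psi$. In particular $\cL$ annihilates $\Psi_x$ and $Z_\ep:=\Psi_y-\ep\Psi$. When $\ep=0$ it also annihilates
\[
Z:=x\Psi_x+y\Psi_y-2\Psi,\qquad Z_O:=Z-\pi\Psi_x .
\]

Solutions of $\cL v=0$ are harmonic off $\Gamma$ and locally Lipschitz away from the crossings. Their Cauchy data on one side of $\Gamma$ determine those on the other side, so unique continuation holds. We always assume that $|v|\lesssim t^{1/4}$ near the crossings, and we call $v$ \emph{regular} if $|v|\lesssim r^{1/2}$ there. Regular solutions are locally in $H^1$.

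The equation $J''+2J/t=0$ has Bessel function solutions
\[
J_1=t^{1/4}\big(\cos(2\sqrt{2t})+o(1)\big),\qquad J_2=t^{1/4}\big(\sin(2\sqrt{2t})+o(1)\big),
\]
with the corresponding asymptotics for $J_1',J_2'$. Let $\bar v(t)$ be the mean of $v$ over the circle of radius $e^{-t}$ about a crossing. Define $\ba(t)=(a_1,a_2)$ by $(\bar v,\bar v')=a_1(J_1,J_1')+a_2(J_2,J_2')$.

For $T\le\infty$ put $\rho=e^{-T}$ and $\cL_T=\Delta+V_T$, where $V_T=V1_{\{r>\rho\}}$. Let $\delta_j$ be the uniform probability measure on the circle $|z-P_j|=\rho$. For a measure $f$ we set
\[
\|f\|=\sup_z\int\Big(1+\log_+\frac{r(z)+\rho}{|z-z'|}\Big)\,d|f|(z').
\]
The next two lemmas are proved in the appendix. The radius $r_0=e^{-t_0}$ is small and fixed, and the constants do not depend on $T$ or $\ep$.

\begin{lemma}\label{local}
Let $\cL_Tv=b+f$ in $\{|z|<2r_0\}$, where $b$ is a bounded function and $f$ is a measure, with $f=0$ if $T=\infty$. Put $K=\|b\|_\infty+\sup_{r_0\le r\le2r_0}|v|$, and let $t_0\le t\le t'\le T$.
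\begin{itemize}
\item[(a)] If $f$ is a multiple of $\delta_0$, then $|v|\lesssim Kt^{1/4}$ and $|\ba(t)-\ba(t')|\lesssim Kt^{-1/3}$.
\item[(b)] In general, $t^{-1/4}|v|\lesssim|\ba(T)|+T^{1/4}\|f\|+Ke^{-3t/5}$.
\end{itemize}
Here $\ba(T)$ is the limit from the left. For $T=\infty$ we denote it by $\ba(v)$; thus $v$ is regular at $P$ if and only if $\ba(v)=0$. In Green's formula for two such functions $v,w$, the crossing contributes a fixed nonzero multiple of $\ba(v)\wedge\ba(w)$.
\end{lemma}

We shall often use the following consequence. Put $\|v\|_{\rm o}=\sup\{|v|:\ |y|\le H+1,\ r\ge r_0\}$. Take a sequence of solutions as in (a), with $\|v\|_{\rm o}$ and $b$ bounded, $\ep$ convergent, and $T\to\infty$ or $T=\infty$. Then a subsequence converges locally uniformly away from the crossings, and $\ba(T)$ converges to the vector $\ba$ of the limit.

\begin{lemma}\label{sectors}
Let $\ep=0$, and let $v\not\equiv0$ be a regular solution of $\cL v=0$ near $P$ that is even in $x$ and $y$. There is an even $n\ge2$ such that, for small $r$, $v$ has a strict sign on $|\theta-\frac\pi2|\le\frac\pi{4n}$ and the opposite strict sign on $\theta=\frac\pi2-\frac{3\pi}{4n}$.
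\end{lemma}

We denote the two corresponding nodal domains in $\cQ$ by $U(v)$ and $U'(v)$. For $\ep=0$ let
\[
\cE(w)=\int_\cQ|\nabla w|^2-\int_\cQ w^2\,dV .
\]
If $\cL v=0$, $U$ is a nodal domain, and $v$ is regular, bounded on $U$ and has $\nabla v\in L^2(U)$, then $\cE(v1_U)=\int_{\partial\cQ\cap\overline U}v\,\partial_nv$.

\begin{lemma}\label{rules}
Let $\ep=0$, and let $w$ be bounded with $\nabla w\in L^2(\cQ)$.
\begin{itemize}
\item[(a)] If $w$ vanishes on $x=0$ and $x=\pi$, then $\cE(w)>0$ unless $w\in\R\Psi_x$.
\item[(b)] If $w$ vanishes on $y=0$, then $\cE(w)>0$ unless $w\in\R\Psi_y$.
\item[(c)] If $v$ is as in Lemma~\ref{sectors}, solves $\cL v=0$ in $\cQ$, and has $v_y=0$ on $y=0$, then $U(v)$ does not touch $y=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\phi=-\Psi_x$ in case (a) and $\phi=\Psi_y$ in case (b). It is a positive solution in $\cQ$, with zero normal derivative on the sides where $w$ is free. Hence $\cE(w)\ge\int\phi^2|\nabla(w/\phi)|^2$. The singularity at $P$ causes no difficulty: $V\lesssim(rt)^{-1}\mathcal H^1|_\Gamma$, and Hardy's inequality applies because $w$ vanishes on a side through $P$.

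In (c), a path in $U(v)$ from $P$ to $y=0$ would enclose $U'=U'(v)$. Then $U'$ would touch neither vertical side and $\cE(v1_{U'})=0$, contrary to (a).
\end{proof}

Statement (c) also holds at $O$, for a solution that vanishes at $O$ and is even about $x=\pi$ and $y=0$. Such a solution is harmonic near $O$, so the analogue of Lemma~\ref{sectors} is clear.

\begin{lemma}\label{kernel}
Let $\ep=0$. Every regular $2\pi$-periodic solution of $\cL v=0$ with at most linear growth is a linear combination of $\Psi_x$ and $\Psi_y$.
\end{lemma}

\begin{proof}
We split $v$ according to its parities. The part that is odd in $x$ is a multiple of $\Psi_x$ by Lemma~\ref{rules}(a). If $s_\pm$ are the slopes of a periodic solution at $y=\pm\infty$, Green's formula with $\Psi_y$ gives
\begin{equation}\label{slopes}
s_++s_-=0 .
\end{equation}
So the part that is even in $x$ and odd in $y$ is bounded, and it is a multiple of $\Psi_y$ by Lemma~\ref{rules}(b).

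It remains to exclude a solution $v_0\not\equiv0$ that is even in both variables. Since $Z(O)>0$, we can choose $s$ so that
\[
v=v_0+sZ\qquad\text{and}\qquad\tilde v=v_0+sZ_O
\]
vanish at $O$. Changing the sign of $v_0$, we assume $s\ge0$. Then $v\le\tilde v$ in $\cQ$, and
\[
v_x=0\le\tilde v_x\ \text{ on }x=0,\qquad \tilde v_x=0\le v_x\ \text{ on }x=\pi .
\]
If $s>0$, the two inequalities are not identities, so neither function vanishes identically. As $y\to\infty$ both equal $cy+O(1)$ with the same $c$, and their gradients are in $L^2$ if $c=0$.

Let $U$ be the nodal domain of $v$ at $P$, and $\tilde U$ that of $\tilde v$ at $O$, given by Lemma~\ref{rules}(c). Neither touches $y=0$. By Lemma~\ref{rules}(b),
\begin{itemize}
\item either $v$ is unbounded on $U$, or $v>0$ on $U$ and $U$ touches $x=\pi$;
\item either $\tilde v$ is unbounded on $\tilde U$, or $\tilde v<0$ on $\tilde U$ and $\tilde U$ touches $x=0$.
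\end{itemize}
Thus $U$ joins $P$ to $x=\pi$ or to infinity, and $\tilde U$ joins $O$ to $x=0$ or to infinity. If both functions are unbounded on these domains, both domains contain all points with $y$ large. In every case $U\cap\tilde U\ne\emptyset$.

Suppose $v>0$ on $U$. Then $\tilde v>0$ on $U$, hence on $U\cup\tilde U$. A path from $O$ to $P$ in this set encloses a negative nodal domain of $\tilde v$ at $O$, contrary to Lemma~\ref{rules}(a). The case $\tilde v<0$ on $\tilde U$ is symmetric. In the remaining case $v$ is negative and unbounded on $U$, while $\tilde v$ is positive and unbounded on $\tilde U$. This gives $c<0<c$.
\end{proof}

\begin{lemma}\label{index}
Let $\ep=0$. There is no two-dimensional subspace of $\{w\in H^1(\cQ):w=0\text{ on }x=0\}$ on which $\cE\le0$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We show that $Z\le0$ on $x=0$. There $Z=y^3\partial_y(\Psi/y^2)$, and $\Psi/y^2\to\infty$ as $y\to0$. Hence $Z<0$ on $U(Z)$. Since $Z_x=\pi\Psi_{xx}\ge0$ on $x=\pi$, Lemma~\ref{rules}(b),(c) shows that $U(Z)$ is unbounded. Also $Z\to-\infty$ as $y\to\infty$. A positive nodal domain touching $x=0$ would therefore be bounded and would touch no other side. This contradicts Lemma~\ref{rules}(b).

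\textbf{Step 2.} The function $Z_O=(x-\pi)\Psi_x+y\Psi_y-2\Psi$ is positive on $\overline{D\cap\cQ}\setminus\{P\}$. It has zero normal derivative on $x=\pi$ and $y=0$, and it equals $Z$ on $x=0$. For $0\le s\le\infty$ let
\[
K_s=\{Z_O\le-s\}\cup\{x=0\}.
\]
Since $Z_O$ is harmonic where it is negative, each component of $K_s$ reaches $x=0$ or infinity.

Let $\lambda_1(s)\le\lambda_2(s)\le\cdots$ be the eigenvalues of $\int|\nabla w|^2/\int w^2dV$ on functions that vanish on $K_s$. The spectrum is discrete by Hardy's inequality, since $rV$ has density $O(1/t)$. The eigenvalues are continuous in $s$, since $K_s$ is bounded by level curves of a harmonic function. For $s=0$, $Z_O$ is a positive eigenfunction, so $\lambda_2(0)>\lambda_1(0)=1$.

If the lemma fails, then $\lambda_2(\infty)\le1$, and so $\lambda_2(s)=1$ for some $s\in(0,\infty]$. By Courant's argument, a corresponding eigenfunction $w$ has exactly two nodal domains. By Lemma~\ref{rules}(a),(b), each contains a path from $y=0$ to $x=\pi$. The path farther from $O$ separates the other domain from $K_s$. Hence $w$ has one sign near $K_s$. Green's formula now gives
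\[
\int_{\partial K_s}Z_O\,|\partial_nw|=0 .
\]
But $Z_O<0$ almost everywhere on $\partial K_s$. So $w$ has zero Cauchy data there, which is impossible.
\end{proof}

\subsection{Bending the row}

\begin{prop}\label{ring}
For small $\ep\ge0$ there are even, $2\pi$-periodic functions $u_\pm$, vanishing at $0$ and with $\|u_\pm-u\|_{\rm Lip}\lesssim\ep$, such that $D=\{-u_-<y<u_+\}$ has the following properties. In $|y|\le H$ we have $D=\{\Psi<0\}$ and $\Gamma=\{\Psi=0\}$. The gradient of $\Psi$ vanishes on $\Gamma$ only at the crossings, and \eqref{cross} holds for $u_\pm$ uniformly in $\ep$.
\end{prop}

\begin{proof}
Write $z'_\pm=(x',\pm u_\pm(x'))$ and $k_\pm(z,x')=\big(G(z-z'_\pm)-G(-z'_\pm)\big)e^{\pm\ep u_\pm(x')}$. Differentiating \eqref{Psi} gives
\begin{equation}\label{layers}
\Psi_x=\sum_\pm\int_{-\pi}^\pi k_\pm\,u_\pm'\,dx',\qquad Z_\ep=-\sum_\pm\pm\int_{-\pi}^\pi k_\pm\,dx' .
\end{equation}
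With $\ell(x)=x\log(4/x)$, define
\[
\mathcal F_\pm(u_+,u_-,\ep)=\ell^{-1}\big(\Psi_x\pm u_\pm'Z_\ep\big)(x,\pm u_\pm(x)),\qquad 0<x<\pi .
\]
If $\mathcal F=0$, then $\frac{d}{dx}\Psi=\pm\ep u_\pm'\Psi$ along the two curves, so $\Psi=0$ on them.

Let $\mathcal X=\{w\in{\rm Lip}[0,\pi]:w(0)=0\}$. A small complex perturbation of $(u,u)$ in $\mathcal X^2$ changes each chord $z-z'_\pm$ by a small fraction of its length. Hence \eqref{layers} extends holomorphically. For $|x'|\ge Cr$ we have
\[
G(z-z')-G(-z')=-\frac{z\cdot z'}{2\pi|z'|^2}+O\Big(r+\frac{r^2}{|z'|^2}\Big),
\]
and the remaining $x'$ contribute $O(r)$ to \eqref{layers}. Since $\int(xu_\pm'-u_\pm)/(x^2+u_\pm^2)\,dx$ is a bounded angle, we obtain
\begin{equation}\label{Sformula}
(\Psi_x,Z_\ep)=S(r)(-x,y)+O(r),\qquad S(r)=\frac1\pi\sum_\pm\int_r^1\frac{xu_\pm'}{x^2+u_\pm^2}\,dx .
\end{equation}
So $\mathcal F$ is a bounded holomorphic map into $L^\infty(0,\pi)^2$, and
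\[
\mathcal F_\pm=\ell^{-1}S(x)(u_\pm u_\pm'-x)+O(x/\ell).
\]

By Cauchy's estimates and \eqref{cross}, the derivative at $(u,u,0)$ is
\[
D\mathcal F_\pm w=\ell^{-1}|\Psi_y|\Big(w_\pm'+\frac{w_\pm}x\Big)+R_\pm w,\qquad |R_\pm w(x)|\le o(1)\|w\|\quad\text{as }x\to0 .
\]
The first term is an isomorphism, because $w'+w/x=(xw)'/x$. Away from $x=0$, $Rw$ consists of bounded multiples of $w$, logarithmic potentials of $w'$, and integrals of difference quotients of $w$ against bounded kernels. Hence $R$ is compact, and $D\mathcal F$ is Fredholm of index zero.

Suppose $D\mathcal Fw=0$, and let $v$ be the corresponding variation of $\Psi$:
\[
v=\sum_\pm\int_{-\pi}^\pi\big(G(z-z'_\pm)-G(-z'_\pm)-yG_y(-z'_\pm)\big)w_\pm\,dx' .
\]
Integrating $\ell\,D\mathcal Fw=0$ in $x$ gives $v+|\Psi_y|w_\pm=0$ on $\Gamma$. Hence $\cL v=0$. Since $|w_\pm|\lesssim|x'|$, we have $v=O(r^2t)$. Lemma~\ref{kernel} and \eqref{cross} force $v=0$, and so $w=0$.

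The implicit function theorem now gives $u_\pm$. In \eqref{Sformula} we have $S\gtrsim t$, so $\mathcal F=0$ implies \eqref{cross}. The statements about the zero set follow from \eqref{cross} near the crossings and from $C^1$ convergence elsewhere.
\end{proof}

\section{Fourier modes of the ring}

For $0<\kappa\le\frac12$, let $\cB(\kappa,\ep)$ be the real vector space of solutions of $\cL v=0$ that decay as $|y|\to\infty$ and satisfy
\[
v(x+2\pi,y)=e^{2\pi i\kappa}v(x,y),\qquad v(-x,y)=\overline{v(x,y)} .
\]
Write $v=e+io$. Then $e$ is even in $x$, $o$ is odd, and $\ba(v)=\ba(e)\in\R^2$. With $\tau=\tan\pi\kappa$,
\begin{equation}\label{matching}
o=\tau e,\qquad e_x=-\tau o_x\qquad\text{on }x=\pi .
\end{equation}
For $\kappa=\frac12$ this means $e=o_x=0$. The goal of this section is the following proposition.

\begin{prop}\label{modes}
Let $N$ be large and odd, $\ep=2/N$, and $1\le l\le\frac{N-1}2$.
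\begin{itemize}
\item[(a)] The space $\cB(l/N,\ep)$ is one-dimensional. Its image under $\ba$ is a line, spanned by some $(\cos\varphi_l,\sin\varphi_l)$.
\item[(b)] There is $k\in\{1,\dots,\frac{N-1}2\}$ such that $\varphi_k\not\equiv\varphi_l\pmod\pi$ for all $l\ne k$.
\item[(c)] Let $v$ be regular, $2\pi$-periodic and even in $x$. If $\cL v=\omega e^{\ep y}$ for some $\omega\in\R$ and $v-\omega\ep^{-2}e^{\ep y}$ is bounded, then $v=0$.
\end{itemize}
\end{prop}

We begin with some consequences of Green's formula on the strip $0<x<\pi$. For $v\in\cB(\kappa,\ep)$ and $v'\in\cB(\kappa',\ep)$, there is a constant $c_0\ne0$ such that
\begin{equation}\label{wronskian}
\ba(v)\wedge\ba(v')=c_0\int_{x=\pi}(ee'_x-e'e_x)\,dy=c_0\Big(\frac\tau{\tau'}-\frac{\tau'}\tau\Big)\int_{x=\pi}o\,o'_x\,dy .
\end{equation}
The second equality is for $\kappa,\kappa'<\frac12$. In particular, the image of $\cB(\kappa,\ep)$ under $\ba$ lies in a line.

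The space $\cB(\kappa,\ep)$ is not trivial. For $T<\infty$, the Fredholm alternative gives $v^T\ne0$ with the same symmetries and decay, and $\Lambda\in\R$, such that
\begin{equation}\label{truncated}
\cL_Tv^T=\Lambda\sum_je^{2\pi i\kappa j}\delta_j .
\end{equation}
If we normalize $\|v^T\|_{\rm o}=1$, a subsequence converges as $T\to\infty$ to a nonzero element of $\cB(\kappa,\ep)$.

Next, for any solution $v$ in the strip, the flux $\int_\R(v\Psi_{xx}-v_x\Psi_x)\,dy$ does not depend on $x$. We denote it by $F(v)$; thus
\[
F(v)=\int_{x=0}v\Psi_{xx}\,dy=\int_{x=\pi}v\Psi_{xx}\,dy .
\]
Since $F(o)=0$, \eqref{matching} gives
\begin{equation}\label{flux0}
F(e)=0\qquad\text{if }\kappa<\tfrac12 .
\end{equation}
Averaging the flux over $x$ gives $F(v)=-\frac2\pi\iint v_x\Psi_x$. With $I=\frac1\pi\iint\Psi_x^2>0$, we find
\begin{equation}\label{fluxZ}
F(Z_\ep)=2\ep I,\qquad\text{and for }\ep=0,\quad F(Z)=4I .
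\end{equation}

\begin{lemma}\label{noregular}
The only regular element of $\cB(\kappa,0)$ is $0$. Every element of $\cB(\kappa,0)$ is even in $y$, and $o=0$ if $\kappa=\frac12$.
\end{lemma}

\begin{proof}
If $v$ is odd in $y$, then it is regular, and \eqref{matching} gives $\cE(|v|)\le\cE(e)+\cE(o)=0$. Since $v$ decays, Lemma~\ref{rules}(b) gives $v=0$. So we may assume that $v$ is even in $y$.

Let $\kappa=\frac12$. Then $\cE$ vanishes on the span of $o$ and $\Psi_x$, so $o\in\R\Psi_x$ by Lemma~\ref{index}. The condition $o_x=0$ on $x=\pi$ forces $o=0$. If $e\not\equiv0$ were regular, then $\cE(e1_{U(e)})=0$, contrary to Lemma~\ref{rules}(b),(c).

Let $\kappa<\frac12$, and suppose that $v\ne0$ is regular. Then $e\not\equiv0$ by \eqref{matching} and unique continuation. Define a continuous function $w$ on $(0,2\pi)\times(0,\infty)$ by
\[
w=e\quad\text{for }x\le\pi,\qquad w=\tau^{-1}o(2\pi-x,y)\quad\text{for }x\ge\pi .
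\]
Each nodal domain of $w$ is a union of nodal domains of $e$ in $\cQ$, which we call left pieces, and reflected nodal domains of $o$, which we call right pieces. The energy of a piece $U$ is $\cE(e1_U)$ or $\cE(o1_U)$. Since $ee_x=-oo_x$ on $x=\pi$, the energies of the pieces of each nodal domain of $w$ add up to zero. So each nodal domain contains a piece of nonpositive energy. Such a piece touches $y=0$, by Lemma~\ref{rules}(b).

The piece $U(e)$ does not touch $y=0$. Hence it has positive energy and must touch $x=\pi$. It therefore separates $y=0$ from $x=0$ in $\cQ$. Thus a left piece of nonpositive energy does not touch $x=0$. By Lemma~\ref{index}, at most one left piece and at most one right piece have nonpositive energy. So $w$ has at most two nodal domains, and both touch $y=0$.

On the other hand, $\Psi_{xx}<0$ on $x=0$, so \eqref{flux0} shows that $e$ changes sign on the positive $y$-axis. The nodal domain of $w$ containing $U(e)$ contains a path from $P$ to $y=0$. This path separates $U'(e)$ from the $y$-axis. Hence $w$ has at least three nodal domains, a contradiction.
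\end{proof}

Compactness is lost as $\kappa\to0$, because $\Psi_x$ and $\Psi_y$ are regular periodic solutions. The next lemma treats this limit.

\begin{lemma}\label{longwaves}
There is $\varphi_*\in\R/\pi\mathbb Z$ with the following property. Let $\kappa_n\to0$ and $\ep_n/\kappa_n\to\sigma\in[0,2]$, and let $0\ne v_n\in\cB(\kappa_n,\ep_n)$. Then $\ba(v_n)\ne0$ for large $n$. If $\sigma\ne1$, the direction of $\ba(v_n)$ tends to $\varphi_*$.
\end{lemma}

\begin{proof}
We omit $n$ and pass to subsequences freely. For $p,q\in\R$ put
\[
X=\frac{e^{i\kappa x}}\kappa\Big(-i(p\cosh\kappa y+q\sinh\kappa y),\ q\cosh\kappa y+p\sinh\kappa y\Big),\qquad W=X\cdot\nabla\Psi-h\Psi,
\]
with $h$ as in \eqref{conformal}. The function $W$ is regular and has the same symmetries as $v$. Locally uniformly,
\[
W=\kappa^{-1}(-ip\Psi_x+q\Psi_y)+O(|p|+|q|),\qquad \cL W=O\big(\kappa(|p|+|q|)\big).
\]
Choose $p,q$ so that $w=v-W$ is orthogonal to $i\Psi_x$ and $\Psi_y$ in the real $L^2$ product on $[-\pi,\pi]\times[-H,H]$. Normalize $\|w\|_{\rm o}+|p|+|q|=1$. In the limit, $w$ is a periodic solution of $\cL w=0$ for $\ep=0$, with the same normalization and orthogonality, and $\ba(v_n)\to\ba(w)$.

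We compute the slopes of $w$. For $\pm y>H$, the $x$-mean $\overline\Psi$ of $\Psi$ satisfies $\overline\Psi{}'=\pm g+o(1)$ and $\overline\Psi{}''=-\ep(g+o(1))$, locally uniformly. The coefficient of $e^{i\kappa x}$ in $W$ is $\hat W=\hat X_2\overline\Psi{}'-\hat h\overline\Psi$, where hats denote these coefficients. Since $\hat h=2p+\sigma q+o(1)$ and $\hat h'=o(1)$,
\[
\hat W'\pm\kappa\hat W=\mp g(p+\sigma q)+g(1-\sigma)q+o(1).
\]
The same expression vanishes for $\hat v$. The other Fourier modes of $w$ decay exponentially, uniformly in $n$. So the limit has slopes $s_\pm=\pm g(p+\sigma q)-g(1-\sigma)q$. By \eqref{slopes},
\begin{equation}\label{relations}
(1-\sigma)q=0,\qquad s_\pm=\pm g(p+\sigma q).
\end{equation}

On $x=0$ we have $W=\kappa^{-1}qZ_\ep+p(y\Psi_y-2\Psi)+o(1)$. The error grows at most like a polynomial times $e^{C\kappa|y|}$, while $\Psi_{xx}$ decays like $e^{-|y|}$. Thus \eqref{flux0} and \eqref{fluxZ} give
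\begin{equation}\label{relation3}
F(\operatorname{Re}w)+2I(\sigma q+2p)=0 .
\end{equation}

If $\ba(w)=0$, then $w=0$ by Lemma~\ref{kernel} and the orthogonality. Then \eqref{relations} and \eqref{relation3} give
\[
(1-\sigma)q=p+\sigma q=2p+\sigma q=0 .
\]
Hence $p=q=0$, contrary to the normalization. So $\ba(w)\ne0$.

If $\sigma\ne1$, then $q=0$. The slopes of $Z$ are $\mp g$, so $Y=\operatorname{Re}w+pZ$ is bounded as $|y|\to\infty$. Moreover
\[
\ba(Y)=\ba(w),\qquad F(Y)=0,\qquad Y_x=0\ \text{ on }x=0,\qquad Y_x=\pi p\,\Psi_{xx}\ \text{ on }x=\pi .
\]
For any two solutions $Y,Y'$ with these properties, Green's formula on the strip gives $\ba(Y)\wedge\ba(Y')=0$. So the direction of $\ba(w)$ does not depend on the sequence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{modes}]
\textbf{Step 1.} By compactness and Lemmas~\ref{noregular} and~\ref{longwaves}, $\ba$ is injective on $\cB(\kappa,\ep)$ whenever $\ep$ is small and $\ep\le2\kappa$. Together with \eqref{wronskian} and \eqref{truncated}, this proves (a).

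Let $\varphi(\kappa,\ep)\in\R/\pi\mathbb Z$ be the direction of the image. It is continuous for $\kappa>0$, and so is the solution normalized by $|\ba|=1$, up to sign. By Lemma~\ref{longwaves}, $\varphi(\kappa):=\varphi(\kappa,0)$ extends continuously to $[0,\frac12]$, and
\begin{equation}\label{uniform}
\max_{l\ne2}\big|\varphi_l-\varphi(l/N)\big|\to0\qquad\text{as }N\to\infty .
\end{equation}
The excluded value $l=2$ corresponds to $\sigma=1$.

\textbf{Step 2.} Let $\ep=0$ and $\kappa<\frac12$. We claim that $\int_{x=\pi}oo_x\,dy=2\cE(o)>0$. The function $\Psi_x$ has zero energy, and it is $\cE$-orthogonal to $o$ because $F(o)=0$. If $\cE(o)\le0$, Lemma~\ref{index} gives $o=c\Psi_x$. Then \eqref{matching} and unique continuation give $e=-\tau c\Psi_x$. Since $e$ is even in $x$, $c=0$ and $v=0$. This proves the claim.

By \eqref{wronskian}, $\varphi$ is therefore $C^1$ on $(0,\frac12)$ with nonvanishing derivative. Now take $\kappa'=\frac12$ in the first equality of \eqref{wronskian}. The integral equals $\tau^{-1}\int oe_x'\,dy$, and $o$ tends to zero as $\kappa\to\frac12$ by Lemma~\ref{noregular}. Hence
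\begin{equation}\label{flat}
\frac{\varphi(\kappa)-\varphi(\frac12)}{\frac12-\kappa}\to0\qquad\text{as }\kappa\to\tfrac12 .
\end{equation}

\textbf{Step 3.} We prove (b) by counting. Let $J=[\frac12-2\delta,\frac12-\delta]$. By \eqref{flat}, $\varphi(J)$ lies in the interior of a closed arc $J'$ of length $o(\delta)$. We take $J'$ strictly on one side of $\varphi(\frac12)$.

We can fix $\eta>0$ such that $\varphi$ is injective on $[\frac12-\eta,\frac12]$ and $\varphi([0,\eta])\cap J'=\emptyset$ for all small $\delta$. This is clear if $\varphi(0)\ne\varphi(\frac12)$. If these two values coincide, the two arcs lie on opposite sides of them, because $\varphi$ is strictly monotone.

The set $\{\kappa\in[\eta,\frac12-\eta]:\varphi(\kappa)\in J'\}$ is a finite union of intervals of total length $o(\delta)$. Fix $\delta$ so that this length is less than $\delta/2$, and let $N$ be large.

Suppose that $k/N\in J$, $l\ne k$ and $\varphi_l\equiv\varphi_k$. Then $l/N<\frac12-\eta$. Indeed, for $l/N\ge\frac12-\eta$ close to $k/N$, the right side of \eqref{wronskian} is nonzero by Step~2 and continuity; the other values $l/N\ge\frac12-\eta$ are excluded by \eqref{uniform}. In particular, the $\varphi_k$ with $k/N\in J$ are distinct. By \eqref{uniform}, either $l=2$, or $l/N\in[\eta,\frac12-\eta]$ and $\varphi(l/N)\in J'$. There are at most $\delta N/2+O(1)$ such $l$, and each matches at most one $k$. Since there are $\delta N+O(1)$ values of $k$, (b) follows.

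\textbf{Step 4.} Suppose that (c) fails along a sequence $\ep\to0$. The function $Z_\ep$ is unbounded, so $v$ is not a multiple of it. Subtract a multiple of $Z_\ep$ to make $v$ orthogonal to $\Psi_y$ on $[-\pi,\pi]\times[-H,H]$, and normalize $\|v\|_{\rm o}=1$. For $y<-H$ the $x$-mean of $v$ is a constant plus $\omega\ep^{-2}e^{\ep y}$, so $\omega=O(\ep)$. The limit is a nonzero regular periodic solution of at most linear growth. It is even in $x$ and orthogonal to $\Psi_y$. This contradicts Lemma~\ref{kernel}.
\end{proof}

\section{Opening the ring}

Fix a large prime $N$, and take $k$ from Proposition~\ref{modes}. In this section constants may depend on $N$. Functions are real, $2\pi N$-periodic and even in $x$, and $\|v\|_\infty$ is the supremum over $|y|\le H+1$. We put $\theta_j=2\pi j/N$ and
\[
v_j:=\int v\,d\delta_j=\sum_{l=0}^{(N-1)/2}\hat v_l\cos l\theta_j,\qquad \vartheta_l(T)=2\sqrt{2T}-\varphi_l .
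\]
For large $n$, let $[T_-,T_+]$ be the interval on which $|\vartheta_k-2\pi n|\le\vartheta_*$. We fix $\vartheta_*\in(0,\frac\pi4)$ so small that $|\sin\vartheta_l|\ge c>0$ on this interval for all $l\ge1$ with $l\ne k$. Limits and $o(1)$ refer to $n\to\infty$.

\subsection{Linear and nonlinear estimates}

\begin{prop}\label{linear}
Let $n$ be large and $T\in[T_-,T_+]$. Let $f$ be a measure supported in $|y|\le H$ with $\|f\|<\infty$. Given $\hat v_0$ and $\hat v_k$, there is a unique $(v,\omega,\lambda)$ with these two coefficients such that
\begin{equation}\label{system}
\cL_Tv=f+\omega e^{\ep y}+\lambda\sum_j\cos(k\theta_j)\,\delta_j,\qquad v-\omega\ep^{-2}e^{\ep y}\ \text{ is bounded}.
\end{equation}
It satisfies
\begin{align}
\|v\|_\infty+|\omega|&\lesssim|\hat v_0|+|\hat v_k|+\sqrt T\|f\|,\label{bound1}\\
|\hat v_l|&\lesssim\sqrt T\|f\|\qquad(l\ne0,k),\label{bound2}\\
\sqrt T\lambda&=2\sqrt2\,\pi\big(\tan\vartheta_k+o(1)\big)\hat v_k+O(\sqrt T\|f\|).\label{bound3}
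\end{align}
\end{prop}

\begin{proof}
We first show that every solution satisfies
\begin{equation}\label{apriori}
\|v\|_\infty+|\omega|\lesssim K_0:=\max_j|v_j|+\sqrt T(\|f\|+|\lambda|).
\end{equation}
At each crossing $\bar v(T)=v_j$ and $|\bar v'(T)|\lesssim\|f\|+|\lambda|$. Hence $|\ba(T)|\lesssim T^{-1/4}K_0$. Lemma~\ref{local}(b), with the maximum principle in $r<\rho$, gives
\[
|v|\lesssim K_0+r^{1/2}(\|v\|_\infty+|\omega|)\qquad\text{for }r\le r_0 .
\]
If \eqref{apriori} fails, take a sequence with $\|v\|_\infty+|\omega|=1$ and $K_0\to0$. It converges uniformly on $|y|\le H+1$ to a nonzero regular solution of $\cL v=\omega e^{\ep y}$ with $v-\omega\ep^{-2}e^{\ep y}$ bounded. Decomposing it under translation by $2\pi$ contradicts Proposition~\ref{modes}(a),(c).

For $l\ge1$, let $W_l$ be the real part of the solution of \eqref{truncated} with $\kappa=l/N$. Then
\[
\cL_TW_l=\Lambda_l\sum_j\cos(l\theta_j)\delta_j,\qquad \int W_l\,d\delta_j=d_l\cos l\theta_j .
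\]
At $P$ we have $\overline W_l(T)=d_l$ and $\overline W_l'(T)=-\Lambda_l/2\pi$. By Lemma~\ref{local}(a), the direction of $\ba(T)$ tends to $\varphi_l$. After multiplying $W_l$ by a constant of order $T^{-1/4}$, we therefore have
\[
\|W_l\|_\infty\lesssim1,\qquad d_l=\cos\vartheta_l+o(1),\qquad \sqrt T\Lambda_l=2\sqrt2\,\pi\sin\vartheta_l+o(1).
\]
The function $W_l$ has zero mean in $x$. Green's formula for $v$ and $W_l$ thus gives
\[
\Lambda_l\hat v_l=\frac2N\int W_l\,df+\lambda\,d_l\,1_{\{l=k\}} .
\]
This proves \eqref{bound2} and \eqref{bound3}, and then \eqref{apriori} gives \eqref{bound1}.

Finally, $v-\omega\ep^{-2}e^{\ep y}$ is a constant plus the periodic potential of $f-V_Tv+\lambda\sum\cos(k\theta_j)\delta_j$. There are three scalar unknowns: this constant, $\omega$ and $\lambda$. There are also three scalar conditions: the total mass is zero, and $\hat v_0,\hat v_k$ are given. The system is Fredholm of index zero, so the estimates imply existence.
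\end{proof}

We seek the new stream function in the form $\Psi+Av$, with $A=T\rho^2$. Let $\Theta_\eta(s)$ equal $1$ for $s\le-\eta$ and $0$ for $s\ge0$, and be affine in between. We take $\eta>0$ so small that $\eta\le AT^{-20}$ on $[T_-,T_+]$. Define
\[
\mu(v)=A^{-1}e^{\ep y}\big(\Theta_\eta(\Psi+Av)-1_D\big)1_{\{|y|\le H\}},\qquad \mathcal R(v)=\mu(v)+V_Tv .
\]
Let $\mathcal K$ be the closed convex set of continuous functions on $|y|\le H$ such that
\[
|v|\le M,\qquad |v(z)-v(z')|\le M'\Big(\frac{|z-z'|}{r(z)}\Big)^{1/2}\quad\text{for }|z-z'|\le\frac{r(z)}2 .
\]

\begin{lemma}\label{nonlinear}
Let $v\in\mathcal K$ and let $n$ be large. Then
\begin{equation}\label{growth}
(|\mu(v)|+V_T)(B_s(z))\le C(M)\,\frac{s}{r(z)+\rho}\qquad\text{for }s\le\tfrac12(r(z)+\rho).
\end{equation}
Moreover $\mathcal R(v)=\Delta\phi+f$, where $\phi$ is supported in $\{r>2\rho,\ |y|\le H\}$ and
\[
\|\phi\|_\infty+\|V_T\phi\|+\|f\|\le C(M,M')\,\frac{\log T}T .
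\]
\end{lemma}

\begin{proof}
The function $\mu(v)$ is $O(A^{-1})$ and is supported where $|\Psi|\lesssim A$. By \eqref{cross}, this set lies in the union of the disks $r\lesssim\rho$ and a neighborhood of $\Gamma$ of thickness $O(A/(rt))$. Here we read $t$ as $1$ away from the crossings. This proves \eqref{growth}, with an extra factor $1/t$ near the crossings and $1/T$ for $r\le\rho$. The region $r\le4T^{10}\rho$ consists of the disks $r\le\rho$ and $O(\log T)$ dyadic shells. So the part of $\mathcal R(v)$ in this region has norm $O(\log T/T)$, and we include it in $f$.

Split the rest of $\mathcal R(v)$ by a partition of unity into $O(T)$ pieces $\chi\mathcal R(v)$. Each is supported in a disk whose radius is a small fixed fraction of its distance $r\ge T^{10}\rho$ from the crossings. Rescale this disk to unit size. The layer carrying $\mu(v)$ then has thickness $O(T^{-19})$. Across it, $v$ varies by $O(T^{-9})$, and so does $\Psi_y/(rt)$, because $\nabla\Psi$ is log-Lipschitz. Hence the integral of $\mu(v)$ across the layer in the $y$ direction is
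\[
-\frac{e^{\ep y}\,v}{|\Psi_y|}+O\Big(\frac{T^{-9}}{rt}\Big).
\]
Since $V=e^{\ep y}|\Psi_y|^{-1}dx$ on $\Gamma$, the main term cancels $V_Tv$. Therefore $|\int\xi\,\chi\,d\mathcal R(v)|\lesssim T^{-9}\|\xi\|_{\rm Lip}$ for test functions $\xi$ in the rescaled variables.

Truncate the logarithmic kernel at scale $T^{-4}$ and use \eqref{growth} for the remainder. This shows that the Newtonian potential of $\chi\mathcal R(v)$ is $O(T^{-4}\log T)$ on the doubled disk. Multiply this potential by a cutoff that equals $1$ near the original disk, and let $\phi$ be the sum of the products. The commutators with the cutoffs are supported where the potentials are harmonic. So they have total norm $O(T^{-2})$, and we include them in $f$. The same bound holds for $\|\phi\|_\infty+\|V_T\phi\|$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $c=\frac12(1+\cos\frac{2\pi}N)$ and $a_j=\cos k\theta_j-c$. Since $N$ is prime,
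\begin{equation}\label{pattern}
a_0>0,\qquad a_j<0\quad\text{for }j=1,\dots,N-1 .
\end{equation}

\textbf{Step 1.} For $(v,T)\in\mathcal K\times[T_-,T_+]$, let $(w,\omega,\lambda)$ solve \eqref{system} with source $\mathcal R(v)$ and with $\hat w_0=-c$, $\hat w_k=1$. By Lemma~\ref{nonlinear}, $w-\phi$ solves the same system with source $f-V_T\phi$. Since $\sqrt T\cdot\log T/T\to0$, Proposition~\ref{linear} gives
\begin{equation}\label{output}
\|w\|_\infty+|\omega|\le C_0+o(1),\qquad w_j=a_j+o(1),\qquad\sqrt T\lambda=2\sqrt2\,\pi\tan\vartheta_k+o(1),
\end{equation}
where $C_0$ does not depend on $M$ or $M'$. Take $M=C_0+1$.

The measure $\Delta w$ satisfies a bound of the form \eqref{growth}, with a constant depending only on $M$. Hence $w$ is H\"older continuous with exponent $\frac12$ at scale $r+\rho$, with such a constant. We can therefore choose $M'$ so that $w\in\mathcal K$ for large $n$.

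Let $T'$ be the point of $[T_-,T_+]$ nearest to $T-\lambda$. The map $(v,T)\mapsto(w,T')$ is continuous and compact, so it has a fixed point. By \eqref{output}, $\lambda<0$ at $T_-$ and $\lambda>0$ at $T_+$. Hence $\lambda=0$ at the fixed point, and $\Delta v=\mu(v)+\omega e^{\ep y}$.

Let $\eta\to0$ along a subsequence. We obtain $\tilde\Psi=\Psi+Av$ and $\tilde\Omega=\beta/N-A\omega/2$ such that
\begin{equation}\label{final}
\Delta\tilde\Psi=e^{\ep y}(\varpi-2\tilde\Omega).
\end{equation}
Here $0\le\varpi\le1$, $\varpi=1$ on $\tilde D:=\{\tilde\Psi<0,\ |y|\le H\}$, and $\varpi=0$ where $\tilde\Psi>0$ or $|y|>H$. The first two estimates in \eqref{output} hold for $v$.

\textbf{Step 2.} We determine the shape of $\tilde D$. The function $v(P_j+\rho\,\cdot)$ is bounded and its Laplacian is $O(1/T)$. By Liouville's theorem it tends to the constant $a_j$. Together with \eqref{cross}, this gives
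\begin{equation}\label{hyperbola}
A^{-1}\tilde\Psi(P_j+\rho z)\to\frac{y^2-x^2}{2\pi}+a_j\qquad\text{in }C^1_{\rm loc}(\R^2).
\end{equation}
For $r\ge R\rho$ we have $|Av|\lesssim R^{-1}r^2t$. Since $\Delta(Av)$ is bounded, interpolation gives
\[
|\nabla(Av)|\lesssim\sqrt A+A/r\lesssim R^{-1}rt .
\]
Fix $R$ large. In $r\ge R\rho$, the zero set of $\tilde\Psi$ then consists of graphs that are $C^1$-close to $\Gamma$. In $r\le R\rho$ it is $C^1$-close to the hyperbolas in \eqref{hyperbola}. On all of it, $\nabla\tilde\Psi\ne0$.

By \eqref{pattern}, the two vortices adjacent to $P_j$ are joined when $j\ne0$ and separated when $j=0$. So, on the cylinder of period $2\pi N$, $\tilde D$ is a Jordan domain, and $\varpi=1_{\tilde D}$ almost everywhere. It misses $x=0$ and meets every vertical line with $R\rho\le|x|\le\pi N$.

The boundary of $\tilde D$ is $C^{1,\alpha}$. Hence $\tilde\Psi$ is $C^{2,\alpha}$ up to the boundary from each side, and the boundary is $C^{2,\alpha}$. It is analytic by the theorem of Kinderlehrer--Nirenberg--Spruck on nondegenerate two-phase free boundaries \cite{KNS}, applied as in \cite[Section~5.4]{HMW}.

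\textbf{Step 3.} The function $\tilde\Psi+2\tilde\Omega\ep^{-2}e^{\ep y}$ is bounded as $y\to-\infty$ and is $O(y)$ as $y\to+\infty$. By \eqref{final}, it equals $N^2$ times the Newtonian potential of the image of $\tilde D$ in the $\zeta$-plane, up to a constant. So this image solves \eqref{rotating} with angular velocity $\tilde\Omega$.

For $\ep=0$, one period of $D$ has area $4\pi g$, and $\beta=g$. By Proposition~\ref{ring}, for $n$ large,
\[
\tilde\Omega=\frac gN\big(1+O(N^{-1})\big),\qquad \text{area of the image}=\frac{4\pi g}N\big(1+O(N^{-1})\big),
\]
and the image lies in $|\zeta|=1+O(N^{-1})$. The constants here are independent of $N$. To reach area $\pi$ we dilate by the factor $\frac12\tilde\Omega^{-1/2}(1+O(N^{-1}))$. This gives (i) and (ii). Taking $n$ so large that $R\rho/N<\delta$ gives (iii). \qed

\subsection{Proof of Corollary~\ref{constant}}

By Theorem~\ref{main}, only the lower bound remains. Let $\Delta p=-2$ in $D$ and $p=0$ on $\partial D$. For $|D|=\pi$, the identity of \cite{GPSY} (see \cite[Lemma~2.1]{Park}) reads
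\begin{equation}\label{virial}
\Omega\int_D|\zeta|^2=\frac\pi4-(1-2\Omega)\int_Dp .
\end{equation}
So it suffices to show that $\max p\to0$ along any sequence of non-radial solutions with $\Omega\to0$.

Suppose instead that $\max p=p(\zeta_n)\ge c$. Let $\Phi$ be the function in \eqref{rotating}, normalized to vanish on $\partial D$. Then $\Phi=-(\frac12-\Omega)p$ in $D$. Since $\nabla\Phi(\zeta_n)=0$ and $\nabla(1_D*\mathcal N)$ is bounded, $\nabla\Phi$ is bounded on $B_1(\zeta_n)$. Hence $D$ contains a disk of fixed radius about $\zeta_n$, and \eqref{virial} gives $\Omega\zeta_n\to0$.

Along a subsequence, $1_D(\zeta_n+\cdot)$ converges weakly to a nonzero $\varpi\in L^1$ with $0\le\varpi\le1$. The functions $\Phi(\zeta_n+\cdot)$ converge locally uniformly to
\[
\text{const}+\frac1{2\pi}\int\log\frac{|\zeta-\zeta'|}{|\zeta'|}\,\varpi(\zeta')\,d\zeta' .
\]
This tends to $+\infty$ as $|\zeta|\to\infty$: the region $|\zeta'|\le|\zeta|/2$ contributes at least $c\log|\zeta|-C$, and the rest at least $-o(\log|\zeta|)$. Hence $\Phi>0$ on a circle of fixed radius about $\zeta_n$. Since $D$ is connected and $\Phi<0$ in $D$, the diameter of $D$ stays bounded. The center of mass of $D$ is the origin \cite[Proposition~3]{HMV}, so this contradicts \eqref{park}. \qed

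\appendix
\section{Appendix: solutions near a crossing}

In the variables $(t,\theta)$, the equation $\cL_Tv=b+f$ becomes
\[
v_{tt}+v_{\theta\theta}+V_Tv=e^{-2t}b+f,
\]
where $V_T$ and $f$ are pushed forward as measures. By \eqref{cross}, $V$ is carried by four arcs, and its marginal in $t$ is
\begin{equation}\label{marginal}
\frac{4\pi}t\Big(1+O\Big(\frac{\log t}t\Big)\Big)dt .
\end{equation}
The arcs are uniformly $C^{1,\alpha}$ in these variables, and the density of $V$ is uniformly $C^\alpha$. The standard estimate for single layer potentials therefore bounds $|\nabla_{t,\theta}v|$ by the supremum of $|v|$ and $|b|$ on a unit neighborhood, when $f=0$ and $T=\infty$.

\begin{proof}[Proof of Lemma~\ref{local}]
Put
\[
v^\perp=v-\bar v,\qquad m(t)=t^{-1/4}\max_\theta|v|,\qquad m^*(t)=\sup_{t_0\le s\le T}e^{-3|t-s|/4}m(s).
\]
On functions of zero mean in $\theta$, the Green function of the cylinder is bounded by $Ce^{-|t-s|}(1+\log_+|t-s|^{-1})$. By \eqref{marginal},
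\begin{equation}\label{perp}
|v^\perp|\lesssim t^{-3/4}m^*+Ke^{t_0-t}+\|f\| .
\end{equation}
Let $\bar f$ be the mean of $f$ in $\theta$. Averaging the equation gives, for $t<T$,
\[
\bar v''+\frac2t\,\bar v=O\Big(\frac{\log t}{t^2}|\bar v|+\frac1t\max_\theta|v^\perp|+Ke^{-2t}\Big)+\bar f .
\]
Variation of constants yields
\begin{equation}\label{aprime}
|\ba'|\lesssim t^{-3/2}(\log t)\,m^*+t^{-3/4}\big(Ke^{t_0-t}+\|f\|\big)+t^{1/4}|\bar f| .
\end{equation}
Also $m\lesssim|\ba|+t^{-1/4}\max_\theta|v^\perp|$. The constants multiplying $m^*$ do not depend on $t_0$. We fix $t_0$ so large that $\int_{t_0}^\infty t^{-3/2}\log t\,dt$ is small.

In case (a), $f$ contributes to neither \eqref{perp} nor \eqref{aprime} for $t<T$, and $|\ba(t_0)|\lesssim K$. Integrating \eqref{aprime} from $t_0$ and absorbing $\sup m$, which is finite, gives $m\lesssim K$. The estimate for $\ba(t)-\ba(t')$ then follows from \eqref{aprime}.

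For (b), let $\nu(t)=|\ba(T)|+T^{1/4}\|f\|+Ke^{3(t_0-t)/5}$. Integrating \eqref{aprime} from $T$ gives
\[
m(t)\le C\nu(t)+\frac12\sup_{s\ge t}m^*(s).
\]
For $\eta>0$ put $L=\sup m/(\nu+\eta)<\infty$. Since $\frac35<\frac34$, we have $m^*(s)\le L(\nu(t)+\eta)$ for $s\ge t$. Hence $L\le2C$, and we let $\eta\to0$.

Finally, take $T=\infty$. In Green's formula on a small circle, the terms involving $v^\perp$ or $w^\perp$ are $O(t^{-3/4}\cdot t^{1/4})$. The remaining term tends to a fixed multiple of $\ba(v)\wedge\ba(w)$, because the Wronskian of $J_1$ and $J_2$ is $\sqrt2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{sectors}]
Let $\gamma\in\{\frac12,\frac32,\dots\}$. On the $l$-th angular mode, invert $\partial_t^2-l^2$ with the kernel
\[
-\frac{e^{-l|t-s|}}{2l}\quad\text{if }l>\gamma,\qquad \frac{\sinh l(s-t)}{l}\,1_{\{s>t\}}\quad\text{if }l<\gamma,
\]
where the last expression means $(s-t)_+$ for $l=0$. After multiplication by $e^{\gamma(t-s)}$, the $L^1$ norms of these kernels have sum at most
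\[
C+C\sum_{l\ge1}\frac1{l\,|l-\gamma|}\le C,
\]
uniformly in $\gamma$. By \eqref{marginal}, the potential can be absorbed when $t_0$ is large. Thus
\begin{equation}\label{carleman}
\sup e^{\gamma t}|w|\le C\sup e^{\gamma t}|(\partial_t^2+\partial_\theta^2+V)w|
\end{equation}
for $w=O(e^{-\gamma t})$ supported in $t\ge t_0$, with $C$ and $t_0$ independent of $\gamma$.

If $v=O(e^{-\gamma t})$ for every $\gamma$, we apply \eqref{carleman} to a cutoff of $v$ and let $\gamma\to\infty$. This gives $v=0$ near $P$, which is excluded. So there is $n\ge1$ such that $v=O(e^{-(n-1/2)t})$ but $v\ne O(e^{-(n+1/2)t})$.

Let $\mu(t)$ be the supremum of $|v|$ over $[t-1,t+1]$. For large $t$ and $s\ge t$, applying \eqref{carleman} with $\gamma=n-\frac12$ gives
\[
\mu(s)\lesssim e^{-(n-1/2)(s-t)}\mu(t).
\]
With $\gamma=n+\frac12$ and a cutoff at both ends, it gives
\[
e^{\gamma s}\mu(s)\lesssim e^{\gamma t_1}\mu(t_1)+e^{\gamma t}\mu(t)\qquad\text{for }t_1\le s\le t .
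\]
Since $e^{\gamma s}\mu(s)$ is unbounded, $e^{\gamma t}\mu(t)\to\infty$. So for fixed $t_1$ and large $t$ the first term on the right can be dropped.

Consequently every limit of $v(t+s,\theta)/\mu(t)$ as $t\to\infty$ is a nonzero harmonic function on the cylinder, bounded by $Ce^{-ns+|s|/2}$. By symmetry it equals $ce^{-ns}\cos n\theta$, with $c\ne0$ and $n$ even. Hence, for large $t$, $v$ does not vanish on the two sets in the statement and has opposite signs on them. By continuity these signs do not depend on $t$.
\end{proof}

\end{document}
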